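\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{{\bf{M}}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\divi}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Descent of nef divisors and flips for generalized lc pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

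\begin{abstract}
We give a short proof of the theorem of Hacon and Liu on good minimal models of generalized lc pairs whose nef part is trivial over an open subset of the base, and of their flip, cone, and contraction theorems. The new ingredient is elementary: a relatively nef divisor supported over a closed subset $Z$ of the base becomes a pullback after blow-ups centered over $Z$. This reduces each theorem to its counterpart for usual lc pairs. The NQC condition is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are quasi-projective and defined over $\Cc$.

Our goal is a short proof of the following theorem, which C.~D.~Hacon and J.~Liu proved for NQC generalized pairs \cite[Theorem 1.1]{HL21}.

\begin{thm}\label{thm: main}
Let $(X,B,\Mm)/U$ be a glc g-pair, and let $(X^0,B^0,\Mm^0)$ be its restriction over an open subset $U^0\subset U$, with $X^0\neq\emptyset$. Suppose that
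\begin{enumerate}
\item $X$ and $U$ are normal and quasi-projective, and $X\to U$ is projective,
\item there is a good minimal model of $(X^0,B^0,\Mm^0)/U^0$,
\item $X^0$ meets every glc center of $(X,B,\Mm)$, and
\item $\Mm^0$ descends to $X^0$, where its trace is $\sim_{\Rr,U^0}0$.
\end{enumerate}
Then there is a good minimal model of $(X,B,\Mm)/U$.
\end{thm}

We abbreviate ``generalized pair'' to ``g-pair'' and ``generalized lc'' to ``glc''. The definitions are recalled in Section \ref{sec: prelim}.

The same method gives the flip, cone, and contraction theorems of \cite{HL21}, again with no NQC assumption.

\begin{thm}[Existence of flips]\label{thm: flip}
Let $(X,B,\Mm)/U$ be a glc g-pair with $\Mm_X$ $\Rr$-Cartier. Then every $(K_X+B+\Mm_X)$-flipping contraction $f\colon X\to T$ over $U$ has a flip $f^+\colon X^+\to T$, and $\Mm_{X^+}$ is $\Rr$-Cartier. If $X$ is $\Qq$-factorial, then so is $X^+$, and $\rho(X^+/U)=\rho(X/U)$.
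\end{thm}

\begin{thm}[Cone and contraction theorems]\label{thm: cone}
Let $(X,B,\Mm)/U$ be a glc g-pair, put $D:=K_X+B+\Mm_X$, and let $\{R_j\}_{j\in\Lambda}$ be the $D$-negative extremal rays of $\NE(X/U)$.
\begin{enumerate}
\item We have $\NE(X/U)=\NE(X/U)_{D\geq 0}+\sum_{j\in\Lambda}R_j$. Every $R_j$ is rational, that is, cut out by a nef$/U$ $\Qq$-divisor.
\item Every $R_j$ contains the class of a rational curve $C_j$, contracted over $U$, with $0<-D\cdot C_j\leq 2\dim X$.
\item If $A$ is an ample$/U$ $\Rr$-divisor, then the set $\Lambda_A$ of those $j$ for which $R_j$ is $(D+A)$-negative is finite, and
$$\NE(X/U)=\NE(X/U)_{D+A\geq 0}+\sum_{j\in\Lambda_A}R_j.$$
Thus the $R_j$ are countable in number and discrete in the half-space $D<0$.
\item If $\Mm_X$ is $\Rr$-Cartier, then for each $R=R_j$ there is a contraction $\cont_R\colon X\to T$ over $U$ which contracts exactly the curves with class in $R$. Every line bundle of degree zero on $R$ is the pullback of a line bundle on $T$.
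\end{enumerate}
\end{thm}

\begin{thm}\label{thm: mmp}
The minimal model program (MMP) can be run for every $\Qq$-factorial glc g-pair.
\end{thm}

All of these follow from known results on usual lc pairs and the next theorem, which involves no canonical divisor and no condition on singularities beyond normality.

\begin{thm}[Descent]\label{thm: descent}
Let $p\colon W\to U$ be a contraction of normal varieties, $Z\subsetneq U$ a closed subset, and $D$ a nef$/U$ $\Rr$-Cartier $\Rr$-divisor on $W$ with $\Supp D\subset p^{-1}(Z)$. Then there is a commutative diagram
$$\xymatrix{W'\ar[r]^{\mu}\ar[d]_{p'} & W\ar[d]^{p}\\ U'\ar[r]^{g} & U}$$
in which $\mu$ and $g$ are compositions of normalized blow-ups with centers lying over $Z$, such that $\mu^*D=p'^*N$ for some $\Rr$-Cartier $\Rr$-divisor $N$ on $U'$.
\end{thm}

Descent to \emph{some} birational model of $U$ is classical (cf.\ \cite[Proposition 6-1-3]{KMM87}), and is used in \cite{HL21}. The point of Theorem \ref{thm: descent} is that $g$ is an isomorphism over all of $U\setminus Z$. We do not know a reference for this refinement. The closest statement known to us is \cite[Lemma 5.18]{HL21}. It concerns the nef part of a glc g-pair and a birational morphism $p$, and is deduced there from Theorem \ref{thm: main}.

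\medskip

Generalized pairs are due to C.~Birkar and D.-Q.~Zhang \cite{BZ16}. For $\Mm=\mathbf 0$, Theorem \ref{thm: main} is a theorem of Hacon--Xu \cite{HX13} and K.~Hashizume \cite{Has19}, Theorem \ref{thm: flip} is due to Birkar \cite{Bir12} and Hacon--Xu, and Theorem \ref{thm: cone} is due to F.~Ambro \cite{Amb03} and O.~Fujino \cite{Fuj11}. Like \cite{HL21}, we take these cases as known.

The plan of proving Theorem \ref{thm: main} by trading the nef part for a boundary also comes from \cite{HL21}, where Hashizume is credited with seeing that this suffices. To carry it out, that paper uses gdlt modifications, rational polytopes of g-pairs, weak semistable reduction, and a comparison theory for models of g-pairs, which rests on the termination results of Han--Li \cite{HanLi22}. Our proof of Theorem \ref{thm: main} uses none of these, and indeed no earlier theorem about g-pairs. For the cone theorem, \cite{HL21} argues by induction on the dimension, using generalized sub-adjunction and the cone theorem for non-lc pairs. We replace this by pushing the cone forward from a $\Qq$-factorial model.

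Later work proved more general statements with heavier tools. L.~Xie \cite{Xie22} removed the $\Rr$-Cartier assumption from the NQC contraction theorem. Chen--Han--Liu--Xie \cite{CHLX23} obtained the cone and contraction theorems without NQC by means of foliations. Liu--Xie \cite{LX23} and Hu--Liu \cite{HuL26} developed Koll\'ar-type gluing for g-pairs. With it they removed hypothesis (4) of Theorem \ref{thm: main}, for NQC and for ``linearly decomposable'' g-pairs respectively, and \cite{HuL26} constructs flips for all glc g-pairs. So Theorems \ref{thm: flip}--\ref{thm: mmp} are known as stated, and our contribution to them is the proof. We do not recover the results that go beyond hypothesis (4), or the flips and contractions for which $\Mm_X$ is not $\Rr$-Cartier.

\medskip

\noindent\textit{Sketch of the proof}. In Theorem \ref{thm: main}, after a harmless shrinking of $U^0$, the nef part is $\Rr$-linearly equivalent to a divisor supported over $Z=U\setminus U^0$. By Theorem \ref{thm: descent} it comes from a nef$/U$ divisor $N$ on a blow-up $U'$ of $U$ centered over $Z$. Then $N-\epsilon F$ is ample$/U$ for some $F\geq 0$ supported over $Z$ and all $\epsilon>0$. No glc center lies over $Z$, so on a log resolution we may add both $\epsilon F$ and a general member of $N-\epsilon F$ to the boundary. This gives a usual lc pair, to which \cite{HX13,Has19} apply. The same argument over $X$ shows that, when $\Mm_X$ is $\Rr$-Cartier, adding any ample divisor turns a glc g-pair into an lc pair. Theorems \ref{thm: flip}--\ref{thm: mmp} follow from this, independently of Theorem \ref{thm: main}.

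To prove Theorem \ref{thm: descent} we test $D$ on curves. By Zariski's lemma, the order of $D$ along a pointed curve depends only on the induced curve in $U$. So we can compute it on a multisection, where a local equation of $D$ is a root of a polynomial with coefficients from the base. The order of a root is one of finitely many expressions in the orders of the coefficients. Noetherian induction then yields finitely many candidates for $N$, and the connectedness of the fibers selects one near each point.

\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: prelim} fixes the definitions and states the results that we quote. Theorem \ref{thm: descent} is proved in Section \ref{sec: descent} and Theorem \ref{thm: main} in Section \ref{sec: main}. Section \ref{sec: cone} treats Theorem \ref{thm: cone}, and Section \ref{sec: flip} treats Theorems \ref{thm: flip} and \ref{thm: mmp}.

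\section{Preliminaries}\label{sec: prelim}

Our terminology is that of \cite{KM98,BCHM10}, and for g-pairs that of \cite{HL21}. A \emph{contraction} is a projective morphism $p\colon W\to U$ with $p_*\Oo_W=\Oo_U$.

\subsection{Generalized pairs}

\begin{defn}
A \emph{g-pair} $(X,B,\Mm)/U$ is given by a normal variety $X$ projective over $U$, an $\Rr$-divisor $B\geq 0$, and a b-divisor $\Mm$, such that $K_X+B+\Mm_X$ is $\Rr$-Cartier and $\Mm$ descends to a nef$/U$ divisor on some projective birational model $h\colon W\to X$. Here $\Mm$ \emph{descends} to $W$ if its trace $\Mm_W$ is $\Rr$-Cartier and its traces on higher models are the pullbacks of $\Mm_W$.

For any such model write $K_W+B_W+\Mm_W=h^*(K_X+B+\Mm_X)$. The \emph{log discrepancy} of a prime divisor $P$ on $W$ is $a(P,X,B,\Mm):=1-\mult_PB_W$. The g-pair is \emph{glc} if all log discrepancies are non-negative. Its \emph{glc centers} are then the centers on $X$ of the divisors of log discrepancy zero. They are the images of the strata of $B_W^{=1}$ on a log resolution to which $\Mm$ descends, so there are finitely many. A glc g-pair is \emph{gdlt} if $(X,B)$ is log smooth on some open subset that meets every glc center in a stratum of $\lfloor B\rfloor$.
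\end{defn}

\begin{defn}
Let $(X,B,\Mm)/U$ be glc, let $\phi\colon X\dashrightarrow Y$ be a birational map over $U$ to a normal variety projective over $U$, and put $B_Y:=\phi_*B+\Exc(\phi^{-1})$, where $\Exc$ denotes the reduced exceptional divisor. We call $(Y,B_Y,\Mm)/U$ a \emph{weak glc model} if $K_Y+B_Y+\Mm_Y$ is nef$/U$ and
$$a(P,X,B,\Mm)\leq a(P,Y,B_Y,\Mm)$$
for all prime divisors $P$ on $X$ that are exceptional over $Y$. It is a \emph{good minimal model} if, in addition, these inequalities are strict, $(Y,B_Y,\Mm)$ is $\Qq$-factorial gdlt, and $K_Y+B_Y+\Mm_Y$ is semi-ample$/U$.
\end{defn}

When $\Mm=\mathbf 0$ we omit $\Mm$ and the letter ``g''.

\subsection{Quoted results}

We use Bertini's theorem and the negativity lemma (\cite[Lemma 3.39]{KM98}, \cite[Lemma 3.6.2]{BCHM10}). The latter says that if $h\colon W\to X$ is a projective birational morphism of normal varieties, $-E$ is nef$/X$, and $h_*E\geq 0$, then $E\geq 0$ and $\Supp E$ is a union of fibers of $h$. The proof of Theorem \ref{thm: main} needs two results from the MMP, both about usual pairs.

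\begin{thm}[{\cite[Remarks 2.6 and 2.7, Corollary 3.7, Theorem 4.1]{Bir12}}]\label{thm: birkar}
Let $(Y,\Delta_Y)/U$ be a weak lc model of an lc pair $(X,\Delta)/U$.
\begin{enumerate}
\item $a(P,X,\Delta)\leq a(P,Y,\Delta_Y)$ for every prime divisor $P$ over $X$.
\item If $(X,\Delta)$ is $\Qq$-factorial dlt and $K_Y+\Delta_Y$ is semi-ample$/U$, then some $(K_X+\Delta)$-MMP$/U$ terminates with a good minimal model.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Has19}, extending \cite[Theorem 1.1]{HX13}}]\label{thm: hx}
Let $X\to U$ be a projective morphism of normal varieties, $(X,\Delta)$ an lc pair, and $U^0\subset U$ an open subset with non-empty preimage $X^0$. If $(X^0,\Delta|_{X^0})/U^0$ has a good minimal model and every lc center of $(X,\Delta)$ meets $X^0$, then $(X,\Delta)/U$ has a good minimal model.
\end{thm}

The next two results are used only in Sections \ref{sec: cone} and \ref{sec: flip}.

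\begin{thm}\label{thm: lc mmp}
Let $(X,\Delta)/U$ be an lc pair and $R$ a $(K_X+\Delta)$-negative extremal ray of $\NE(X/U)$.
\begin{enumerate}
\item {\rm(\cite{Amb03}, \cite[Theorem 1.1]{Fuj11})} $R$ is spanned by a rational curve $C$ with $-(K_X+\Delta)\cdot C\leq 2\dim X$, and $R$ has a contraction with the properties in Theorem \ref{thm: cone}(4).
\item {\rm(\cite[Corollary 1.2]{Bir12}, \cite{HX13})} If this contraction is small, its $(K_X+\Delta)$-flip exists.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Proposition 3.10]{HanLi22}}]\label{thm: gdlt}
For every glc g-pair $(X,B,\Mm)/U$ there are a projective birational morphism $g\colon Y\to X$ and a $\Qq$-factorial gdlt g-pair $(Y,B_Y,\Mm)/U$ with $K_Y+B_Y+\Mm_Y=g^*(K_X+B+\Mm_X)$.
\end{thm}

\section{Descent of nef divisors}\label{sec: descent}

Throughout this section $p\colon W\to U$ and $Z$ are as in Theorem \ref{thm: descent}, $\Ii$ is the ideal sheaf of $Z$, and $U^0:=U\setminus Z$. For a variety $V$ over $U$, we write $V^0$ for the preimage of $U^0$. A divisor on $V$ \emph{lies over $Z$} if its support is disjoint from $V^0$.

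\subsection{Definitions}

Let $V$ be a normal variety, projective and surjective over $U$. The terms ``admissible'' and ``model function'' are borrowed from non-archimedean geometry (cf.\ \cite{BFJ16}), but no result from that subject is used.

\begin{defn}
An \emph{admissible modification} $V'\to V$ is a finite composition of normalized blow-ups of ideal sheaves that are trivial over $U^0$.
\end{defn}

Such a morphism is an isomorphism over $V^0$. A suitable positive combination of the exceptional Cartier divisors of the blow-ups gives
\begin{equation}\label{eq: F}
\text{a Cartier divisor $F\geq 0$ on $V'$, lying over $Z$, with $-F$ ample$/V$.}
\end{equation}
By pulling back ideals, we see that any two admissible modifications are dominated by a third, and that every admissible modification of $U$ is dominated by one of $W$.

\begin{defn}
An \emph{arc} on $V$ is a possibly constant morphism $\gamma\colon(C,c)\to V$ from a smooth pointed curve, whose image meets $V^0$. Its \emph{center} is $\gamma(c)$. For an $\Rr$-Cartier divisor $G$ lying over $Z$ we put $\ord_\gamma G:=\mult_c\gamma^*G$. For an ideal sheaf $\mathfrak a$ on $V$ or on $U$, we let $\ord_\gamma\mathfrak a\in\mathbb Z_{\geq 0}\cup\{\infty\}$ be the order of $\mathfrak a\cdot\Oo_C$ at $c$.
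\end{defn}

If a subvariety meets $V^0$, then each of its closed points is the center of an arc contained in it. Replacing $(C,c)$ by a finite cover multiplies all orders by the same positive integer. Arcs lift uniquely to admissible modifications, and we identify an arc with its lifts.

\begin{defn}
A \emph{model function} on $V$ is a function on arcs of the form $\gamma\mapsto\ord_\gamma G$, where $G$ is a $\Qq$-Cartier $\Qq$-divisor lying over $Z$ on an admissible modification of $V$. We call $G$ \emph{signed} if near each point either $G\geq 0$ or $G\leq 0$.
\end{defn}

Model functions form a $\Qq$-vector space, which contains $\gamma\mapsto\ord_\gamma\mathfrak a$ whenever $\mathfrak a$ is trivial on $V^0$. A model function $\varphi$ on $U$ is also one on $W$, via $\varphi(\gamma):=\varphi(p\circ\gamma)$. If $G$ is signed, then
\begin{equation}\label{eq: signed}
\ord_\gamma G=0\quad\Longleftrightarrow\quad\gamma(c)\notin\Supp G.
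\end{equation}
Signed divisors stay signed under pullback, and every $G$ becomes signed on an admissible modification. Indeed, let $mG$ be Cartier. For $n\gg 0$, the sheaf $\Ii^n\cdot(\Oo+\Oo(-mG))$ is an ideal which is trivial over $U^0$. On its normalized blow-up both factors become invertible, so near each point either a local equation of $mG$ or its inverse is regular.

\subsection{Orders along arcs}

The first lemma is a standard reduction to surfaces; see \cite{Zha26} for a recent argument of the same kind.

\begin{lem}\label{lem: zariski}
Let $D$ be as in Theorem \ref{thm: descent}. If $\gamma_1,\gamma_2\colon(C,c)\to W$ are arcs with $p\circ\gamma_1=p\circ\gamma_2$, then $\ord_{\gamma_1}D=\ord_{\gamma_2}D$.
\end{lem}

\begin{proof}
The arcs define two points of the geometric generic fiber of $W\times_UC\to C$. This fiber is projective and connected, so the points are joined by a chain of images of smooth projective curves. After a finite cover of $C$, these curves and the points linking them are defined over $\Cc(C)$. Treating one link at a time, we may assume that there are a smooth surface $S$, a contraction $S\to C$, and a $U$-morphism $\sigma\colon S\to W$ which takes two sections of $S\to C$ to $\gamma_1$ and $\gamma_2$.

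The divisor $\sigma^*D$ is vertical and nef over $C$. Let $D_c$ be its part supported on the fiber $S_c$. Then $D_c$ has non-negative degree on each component of $S_c$. As $D_c\cdot S_c=0$, all these degrees vanish. By Zariski's lemma \cite[Lemma III.8.2]{BHPV04}, the kernel of the intersection form on the components of $S_c$ is spanned by $S_c$. So $D_c=\lambda S_c$ for some $\lambda\in\Rr$, and both orders equal $\lambda$.
\end{proof}

The second lemma passes from arcs inside a closed subset to arcs close to it.

\begin{lem}\label{lem: tube}
Let $\psi_1,\dots,\psi_k$ be model functions on $W$ and $\mathfrak b$ an ideal sheaf on $U$. Suppose that $\prod_i\psi_i(\gamma)=0$ whenever $\ord_\gamma\mathfrak b=\infty$. Then there is a positive integer $n$ such that $\prod_i\psi_i(\gamma)=0$ whenever $\ord_\gamma\mathfrak b>n\ord_\gamma\Ii$.
\end{lem}

\begin{proof}
After an admissible modification of $W$, each $\psi_i$ is given by a signed divisor $G_i$ on $W$. By \eqref{eq: signed}, $\prod_i\psi_i(\gamma)\neq 0$ exactly when $\gamma$ is centered in $S:=\bigcap_i\Supp G_i$. Let $T$ be the closure in $W$ of the zero set of $\mathfrak b\cdot\Oo_{W^0}$. Every closed point of $T$ is the center of an arc contained in $T$, so $S\cap T=\emptyset$ by assumption. On $W\setminus T$ the zero set of $\mathfrak b\cdot\Oo_W$ lies over $Z$. By the Nullstellensatz, $\Ii^n\cdot\Oo_W\subset\mathfrak b\cdot\Oo_W$ on $W\setminus T$ for some $n$. Hence $\ord_\gamma\mathfrak b\leq n\ord_\gamma\Ii$ for every arc centered in $S$.
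\end{proof}

\begin{lem}\label{lem: finite}
Let $D$ be a Cartier divisor on $W$, lying over $Z$, such that $\ord_\gamma D$ depends only on $p\circ\gamma$. Then there is a finite set $\Phi$ of model functions on $U$ such that every arc $\gamma$ on $W$ satisfies
\begin{equation}\label{eq: select}
\ord_\gamma D\in\{\varphi(\gamma)\mid\varphi\in\Phi\}.
\end{equation}
\end{lem}

\begin{proof}
We show, by Noetherian induction on a closed subset $Y\subset U$, that some finite $\Phi$ works for all arcs with $p(\gamma(C))\subset Y$. We may assume that $Y$ is irreducible. We may also assume that it meets $U^0$, since otherwise there are no such arcs.

Choose a closed subvariety $V\subset W$ which maps onto $Y$ and is generically finite over it. Cover $V$ by finitely many open sets $W_\alpha\subset W$, each meeting $V$, on which $D=\divi(f_\alpha)$. Since $f_\alpha$ is a unit on $W_\alpha\cap W^0$, it restricts to a non-zero rational function on $V$, which is algebraic over $\Cc(Y)$. Fix an embedding of $U$ in a projective space. Clearing denominators, we get non-trivial relations
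\begin{equation}\label{eq: relation}
\sum_{i\in I_\alpha}a_{\alpha i}f_\alpha^i=0\quad\text{on }V\cap W_\alpha\cap W^0,
\end{equation}
where $I_\alpha\subset\mathbb Z_{\geq 0}$ is finite and the $a_{\alpha i}$ are homogeneous polynomials of one degree, none vanishing identically on $Y$. Let $\mathfrak a_{\alpha i}\subset\Oo_U$ be the ideal sheaf defined by $a_{\alpha i}$, let $\Ii_Y$ be that of $Y$, and put
$$\mathfrak b:=\Ii_Y+\prod_{\alpha,i}\mathfrak a_{\alpha i}.$$
The zero set of $\mathfrak b$ is a proper closed subset of $Y$. By induction, some finite set $\Phi_0$ works for all arcs with $\ord_\gamma\mathfrak b=\infty$. Apply Lemma \ref{lem: tube} to the functions $\gamma\mapsto\ord_\gamma D-\varphi(\gamma)$ with $\varphi\in\Phi_0$. We get $n$ such that $\Phi_0$ works whenever $\ord_\gamma\mathfrak b>n\ord_\gamma\Ii$.

It remains to treat the arcs over $Y$ with $\ord_\gamma\mathfrak b\leq n\ord_\gamma\Ii$. For these, $\ord_\gamma\Ii_Y=\infty$, so $\ord_\gamma\mathfrak a_{\alpha i}\leq n\ord_\gamma\Ii<\infty$ for all $\alpha,i$. Therefore
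$$\ord_\gamma\mathfrak a_{\alpha i}=\ord_\gamma(\mathfrak a_{\alpha i}+\Ii^n)=:\varphi_{\alpha i}(\gamma).$$
Each $\varphi_{\alpha i}$ is a model function on $U$, because $\mathfrak a_{\alpha i}+\Ii^n$ is trivial on $U^0$. We claim that
\begin{equation}\label{eq: slope}
\ord_\gamma D=\frac{\varphi_{\alpha i}(\gamma)-\varphi_{\alpha j}(\gamma)}{j-i}\quad\text{for some $\alpha$ and some $i\neq j$ in $I_\alpha$.}
\end{equation}
This can be checked after a finite cover of $C$, and after such a cover $p\circ\gamma$ lifts to $V$. Both sides depend only on $p\circ\gamma$, so we may assume that $\gamma$ is contained in $V$. Choose $\alpha$ with $\gamma(c)\in W_\alpha$ and pull \eqref{eq: relation} back to $C$. The $i$-th term has finite order $\varphi_{\alpha i}(\gamma)+i\ord_\gamma D$ at $c$. As the sum is zero, two terms have the same order, which proves \eqref{eq: slope}. We obtain $\Phi$ by adding to $\Phi_0$ the finitely many functions $(\varphi_{\alpha i}-\varphi_{\alpha j})/(j-i)$.
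\end{proof}

\subsection{Proof of the descent theorem}

\begin{proof}[Proof of Theorem \ref{thm: descent}]
Write $D=\sum r_kD_k$, where the $D_k$ are Cartier and the real numbers $r_k$ are linearly independent over $\Qq$. By this independence and Lemma \ref{lem: zariski}, each $D_k$ lies over $Z$ and $\ord_\gamma D_k$ depends only on $p\circ\gamma$. The conclusion of the theorem persists on higher admissible modifications, so it is enough to prove it for each $D_k$. Thus we drop the nefness of $D$ and assume instead that $D$ is as in Lemma \ref{lem: finite}. Let $\Phi=\{\varphi_1,\dots,\varphi_m\}$ be given by that lemma.

Choose an admissible $g\colon U'\to U$ on which each $\varphi_i$ is given by a divisor $N_i$ and all the $N_i-N_j$ are signed. Then choose an admissible $\mu\colon W'\to W$ such that $p$ induces a morphism $p'\colon W'\to U'$ and all the $\mu^*D-p'^*N_i$ are signed. Since $p'$ is a contraction over $U^0$ and $U'$ is normal, $p'$ is a contraction. In particular its fibers are connected. Put
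$$O_i:=W'\setminus\Supp(\mu^*D-p'^*N_i).$$

Fix a closed point $u\in U'$. Let $w$ be a closed point over $u$, and take an arc $\gamma$ centered at $w$. By \eqref{eq: select} and \eqref{eq: signed}, $w$ lies in some $O_i$. If it also lies in $O_j$, then $\varphi_i(\gamma)=\varphi_j(\gamma)$, so $N_i=N_j$ near $u$ by \eqref{eq: signed}. Hence the germ of $N_i$ at $u$ depends only on $w$. As the $O_i$ are open, this germ is a locally constant function of $w$, and so it is constant on the connected fiber $p'^{-1}(u)$. This fiber is therefore contained in a single $O_i$. By properness, $\mu^*D=p'^*N_i$ over a neighborhood of $u$. Pullback by $p'$ is injective on $\Qq$-Cartier divisors, so these local choices glue to the required divisor $N$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

A superscript $0$ denotes restriction over $U^0$.

\begin{lem}\label{lem: boundary}
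In the setting of Theorem \ref{thm: main}, there are a log resolution $h\colon W\to X$ of $(X,\Supp B)$ to which $\Mm$ descends, and $\Rr$-divisors $0\leq\Gamma\leq\Delta$ on $W$, such that
\begin{enumerate}
\item $K_W+\Gamma+\Mm_W=h^*(K_X+B+\Mm_X)+E$, where $E\geq 0$ and the components of $E$ are exactly the $h$-exceptional prime divisors $P$ with $a(P,X,B,\Mm)>0$,
\item $\Delta\sim_{\Rr,U}\Gamma+\Mm_W$ and $\lfloor\Delta\rfloor=\lfloor\Gamma\rfloor$, and
\item $(W,\Delta)$ is log smooth and lc, and all its lc centers meet $W^0$.
\end{enumerate}
\end{lem}

\begin{proof}
\noindent\textbf{Step 1}. We find a model $h\colon W\to X$ to which $\Mm$ descends and a Cartier divisor $F_W\geq 0$ on $W$, such that $h(\Supp F_W)$ contains no glc center and $\Mm_W-\epsilon F_W$ is semi-ample$/U$ for all $\epsilon>0$.

Passing to the Stein factorization of $X\to U$ does not change relative semi-ampleness. So in this step we may assume that $X\to U$ is a contraction. Take any model $W$ to which $\Mm$ descends, with induced contraction $p\colon W\to U$. By hypothesis (4), $\Mm_W|_{W^0}$ is $\Rr$-linearly equivalent to the pullback of an $\Rr$-Cartier divisor on $U^0$. On a quasi-projective variety, a Cartier divisor is principal near any given finite set of points. Hence we may shrink $U^0$, for this step only and keeping hypothesis (3), so that $\Mm_W|_{W^0}\sim_{\Rr}0$. Then $\Mm_W\sim_{\Rr}D$ for some $D$ lying over $Z:=U\setminus U^0$.

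Apply Theorem \ref{thm: descent} to $D$. The divisor $N$ is nef$/U$ because $p'^*N$ is. Let $F$ be a divisor on $U'$ as in \eqref{eq: F}. For all $\epsilon>0$, the divisor $N-\epsilon F$ is ample$/U$, so
$$\Mm_{W'}-\epsilon p'^*F\sim_{\Rr}p'^*(N-\epsilon F)$$
is semi-ample$/U$. The divisor $p'^*F$ lies over $Z$, and no glc center does. So we may take $W'$ as our model and $p'^*F$ as our divisor.

\medskip

\noindent\textbf{Step 2}. The properties in Step 1 are preserved by pullback to a higher model. So we may assume that $W$ is smooth and that $h^{-1}_*B+\Exc(h)+F_W$ has simple normal crossing support. Write $K_W+B_W+\Mm_W=h^*(K_X+B+\Mm_X)$. Define $\Gamma$ from $B_W$ as follows: whenever an $h$-exceptional prime divisor has coefficient $b<1$, raise it to a number in the open interval $(\max\{b,0\},1)$. Then (1) holds and $\lfloor\Gamma\rfloor=B_W^{=1}$. The strata of $\lfloor\Gamma\rfloor$ map onto glc centers, so they meet $W^0$ and are not contained in $\Supp F_W$.

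For small $\epsilon>0$, the pair $(W,\Gamma+\epsilon F_W)$ is therefore log smooth and lc, with $\lfloor\Gamma+\epsilon F_W\rfloor=\lfloor\Gamma\rfloor$. By Bertini's theorem, the same holds for $\Delta:=\Gamma+\epsilon F_W+H$ for a suitable general $0\leq H\sim_{\Rr,U}\Mm_W-\epsilon F_W$. This gives (2) and (3).
\end{proof}

\begin{rem}
It matters that $U'\to U$ is an isomorphism over $U^0$. In the proof of \cite[Theorem 4.1]{HL21} the base is modified without this control, so the small error term may contain lc centers. That proof then plays members of the linear system with small error term against members that avoid the lc centers. The existence of both kinds of members does not by itself give an lc boundary. For example, let $S=\{x=0\}\subset\mathbb A^2$, and consider the divisors $G=\frac1m\divi(f)$ with $m\geq 1$ and $0\neq f\in(x,y^{2m})$. They include $\frac1mS$ and $2\{y=0\}$. But $(\mathbb A^2,S+G)$ is never lc, since either $G$ contains $S$ or $G|_S$ has multiplicity at least $2$ at the origin. With Theorem \ref{thm: descent} this question does not arise.
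\end{rem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $h$, $\Gamma$, $\Delta$, and $E$ be as in Lemma \ref{lem: boundary}.

\medskip

\noindent\textbf{Step 1}. We show that $(W^0,\Delta^0)/U^0$ has a good minimal model.

By hypothesis (4), $\Mm^0$ descends to every normal birational model of $X^0$ that is projective over $U^0$, and its trace there is $\sim_{\Rr,U^0}0$. So it affects neither log discrepancies nor semi-ampleness, and hypothesis (2) gives a good minimal model $(X',B')/U^0$ of the lc pair $(X^0,B^0)/U^0$. By Lemma \ref{lem: boundary}(1) and Theorem \ref{thm: birkar}(1),
$$0\leq a(P,W^0,\Gamma^0)\leq a(P,X^0,B^0)\leq a(P,X',B')$$
for every prime divisor $P$ over $X^0$. If $P$ is a divisor on $X'$, the three log discrepancies agree: either $P$ is also a divisor on $X^0$, or the last of them is zero. Thus $(X',B')/U^0$ is a weak lc model of $(W^0,\Gamma^0)/U^0$. By Theorem \ref{thm: birkar}(2), some $(K_{W^0}+\Gamma^0)$-MMP$/U^0$ terminates with a good minimal model. Since $\Delta^0\sim_{\Rr,U^0}\Gamma^0$, this is also an MMP for the dlt pair $(W^0,\Delta^0)$, and it ends with a good minimal model of that pair.

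\medskip

\noindent\textbf{Step 2}. By Step 1 and Theorem \ref{thm: hx}, $(W,\Delta)/U$ has a good minimal model. By Theorem \ref{thm: birkar}(2), some $(K_W+\Delta)$-MMP$/U$ $\psi\colon W\dashrightarrow Y$ terminates with a good minimal model $(Y,\Delta_Y)$. Put $\Gamma_Y:=\psi_*\Gamma$ and $\phi:=\psi\circ h^{-1}$. We check that $(Y,\Gamma_Y,\Mm)/U$ is a good minimal model of $(X,B,\Mm)/U$, arguing as in \cite[Remark 2.8]{Bir12}.

The variety $Y$ is $\Qq$-factorial, and $K_Y+\Gamma_Y+\Mm_Y\sim_{\Rr,U}K_Y+\Delta_Y$ is semi-ample$/U$. Let $r\colon V\to W$ and $s\colon V\to Y$ be a common resolution. Then $r^*(K_W+\Delta)=s^*(K_Y+\Delta_Y)+G$, where $G\geq 0$ is $s$-exceptional and contains the strict transform of every divisor contracted by $\psi$. As $\Delta\sim_{\Rr,U}\Gamma+\Mm_W$, the same $G$ satisfies
$$r^*(K_W+\Gamma+\Mm_W)=s^*(K_Y+\Gamma_Y+\Mm_Y)+G.$$
Since $\Mm$ descends to $W$ and $\Gamma\leq\Delta$, every prime divisor $P$ over $X$ satisfies
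\begin{equation}\label{eq: discrepancy}
a(P,Y,\Gamma_Y,\Mm)=a(P,W,\Gamma)+\mult_PG\geq a(P,W,\Delta)+\mult_PG=a(P,Y,\Delta_Y).
\end{equation}
So $(Y,\Gamma_Y,\Mm)$ is glc, and its glc centers are lc centers of the dlt pair $(Y,\Delta_Y)$. Because $0\leq\Gamma_Y\leq\Delta_Y$ and $\lfloor\Gamma_Y\rfloor=\lfloor\Delta_Y\rfloor$, it is gdlt.

Next, the divisor
$$r^*E-G=s^*(K_Y+\Gamma_Y+\Mm_Y)-r^*h^*(K_X+B+\Mm_X)$$
is nef$/X$, and $h_*r_*(G-r^*E)\geq 0$. The negativity lemma gives $G\geq r^*E$, so $\psi$ contracts $E$. Hence every $h$-exceptional divisor that survives on $Y$ has coefficient $1$ in $\Gamma$. In other words, $\Gamma_Y=\phi_*B+\Exc(\phi^{-1})$.

Finally, let $P$ be a prime divisor on $X$ that is exceptional over $Y$. Then $\mult_PG>0$, and \eqref{eq: discrepancy} gives $a(P,X,B,\Mm)=a(P,W,\Gamma)<a(P,Y,\Gamma_Y,\Mm)$.
\end{proof}

\section{Cone and contraction theorems for generalized pairs}\label{sec: cone}

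\subsection{Reduction to lc pairs}

For NQC g-pairs, the next theorem is contained in the proof of \cite[Theorem 5.2]{HL21}. For the non-NQC case see \cite[Theorem 1.5]{HuL26} and its generalization in that paper. Both papers construct the model $X'$ below by an MMP, using Theorem \ref{thm: main} or an analogue of it. Here $X'$ comes from Theorem \ref{thm: descent}. The final perturbation follows \cite{HL21}.

\begin{thm}\label{thm: perturb}
Let $(X,B,\Mm)/U$ be a glc g-pair with $\Mm_X$ $\Rr$-Cartier, and let $A$ be an ample$/U$ $\Rr$-divisor. Then there is an lc pair $(X,\Delta)$ with $\Delta\sim_{\Rr,U}B+\Mm_X+A$.
\end{thm}

\begin{proof}
Let $h\colon W\to X$ be a model to which $\Mm$ descends. The divisor $E:=h^*\Mm_X-\Mm_W$ is $h$-exceptional, and $-E$ is nef$/X$. By the negativity lemma, $E\geq 0$ and $\Supp E=h^{-1}(Z)$ for a closed subset $Z\subset X$ of codimension at least $2$. Apply Theorem \ref{thm: descent} to $h$, $Z$, and $-E$. We get an admissible modification $g\colon X'\to X$ and an $\Rr$-Cartier divisor $E'$ on $X'$ which has the same pullback as $E$ to a common model. Thus $E'\geq 0$, $\Supp E'=g^{-1}(Z)$, and $\Mm$ descends to $X'$, with nef$/U$ trace $\Mm_{X'}=g^*\Mm_X-E'$. In particular, if
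$$K_{X'}+B'+\Mm_{X'}=g^*(K_X+B+\Mm_X),$$
then $(X',B')$ is sub-lc.

Let $F$ be a divisor on $X'$ as in \eqref{eq: F}. Fix $\delta\in(0,1)$ such that $A+\delta\Mm_X$ is ample$/U$. For small $\epsilon>0$ we have $\epsilon F\leq\delta E'$, and
$$L:=\Mm_{X'}+g^*A+\delta E'-\epsilon F=(1-\delta)\Mm_{X'}+g^*(A+\delta\Mm_X)-\epsilon F$$
is ample$/U$. By Bertini's theorem there is $0\leq H\sim_{\Rr,U}L$ such that $(X',\Delta')$ is sub-lc, where $\Delta':=B'-\delta E'+\epsilon F+H$. We have $K_{X'}+\Delta'\sim_{\Rr,U}g^*(K_X+B+\Mm_X+A)$. Hence $\Delta:=g_*\Delta'=B+g_*H$ is effective, lies in the required class, and satisfies $K_{X'}+\Delta'=g^*(K_X+\Delta)$. So $(X,\Delta)$ is lc.
\end{proof}

\subsection{Proof of the cone and contraction theorems}

By Kleiman's criterion, $\NE(X/U)$ is a cone over a compact convex set. So it is the sum of its extremal rays, and a finite sum of closed subcones of it is closed.

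\begin{proof}[Proof of Theorem \ref{thm: cone}]
Put $d:=\dim X$. Call a rational curve $C$ contracted over $U$ \emph{short} if $0<-D\cdot C\leq 2d$.

\medskip

\noindent\textbf{Step 1}. Suppose that $\Mm_X$ is $\Rr$-Cartier. Let $R$ be a $D$-negative extremal ray and $H$ an ample Cartier divisor. For all small $\epsilon>0$, the ray $R$ is $(D+\epsilon H)$-negative, and by Theorem \ref{thm: perturb} there is an lc pair $(X,\Delta_\epsilon)$ with $K_X+\Delta_\epsilon\sim_{\Rr,U}D+\epsilon H$. Theorem \ref{thm: lc mmp}(1) now gives (4). It also shows that $R$ contains a rational curve, and that a rational curve $C$ of minimal $H$-degree in $R$ satisfies $-(D+\epsilon H)\cdot C\leq 2d$. Letting $\epsilon\to 0$, we see that $C$ is short.

\medskip

\noindent\textbf{Step 2}. Now let $\Mm_X$ be arbitrary, and let $A$ be ample$/U$. A short curve $C$ with $(D+A)\cdot C<0$ has $A\cdot C<2d$, so such curves have only finitely many classes $z_1,\dots,z_m$. The closed cone
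$$\mathcal C:=\NE(X/U)_{D+A\geq 0}+\sum_i\Rr_{\geq 0}z_i$$
contains $\NE(X/U)_{D\geq 0}$ and all short curves.

Let $g\colon Y\to X$ be as in Theorem \ref{thm: gdlt}. By Step 1, an extremal ray of $\NE(Y/U)$ is either $g^*D$-non-negative or spanned by a short curve on $Y$, whose image is a short curve on $X$. In both cases $g_*$ maps the ray into $\mathcal C$. So $g_*\NE(Y/U)\subset\mathcal C$. Every curve on $X$ is the image of a curve on $Y$, and $\mathcal C$ is closed, so $\mathcal C=\NE(X/U)$.

Consequently each $(D+A)$-negative extremal ray is spanned by some $z_i$. Each $D$-negative ray is $(D+\frac1kA)$-negative for some $k$, and $\NE(X/U)$ is the sum of its extremal rays. This proves (2), (3), and the equality in (1).

\medskip

\noindent\textbf{Step 3}. It remains to show that $R_j$ is rational. Choose $A$ with $j\in\Lambda_A$. The closed cone
$$\mathcal C':=\NE(X/U)_{D+A\geq 0}+\sum_{i\in\Lambda_A\setminus\{j\}}R_i$$
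meets the line spanned by $R_j$ only at $0$. So the classes in $R_j^\perp$ that are positive on $\mathcal C'\setminus\{0\}$ form a non-empty open subset of $R_j^\perp$. Since $R_j$ is spanned by a curve, $R_j^\perp$ is defined over $\Qq$, and this subset contains a rational class. That class is nef$/U$ and cuts out $R_j$.
\end{proof}

\section{Proof of Theorems \ref{thm: flip} and \ref{thm: mmp}}\label{sec: flip}

Recall that a \emph{$D$-flipping contraction} $f\colon X\to T$ is a small contraction of a $D$-negative extremal ray. Its \emph{flip} is a small contraction $f^+\colon X^+\to T$ from a normal variety on which the strict transform of $D$ is $\Rr$-Cartier and ample$/T$.

\begin{proof}[Proof of Theorem \ref{thm: flip}]
Let $R$ be the ray contracted by $f$. Applying Theorem \ref{thm: perturb} with $A$ small, we find an lc pair $(X,\Delta)$ for which $R$ is negative. By Theorem \ref{thm: lc mmp}, $f=\cont_R$ has a $(K_X+\Delta)$-flip $f^+\colon X^+\to T$. We mark strict transforms on $X^+$ with a superscript $+$.

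Let $L$ be an $\Rr$-Cartier divisor on $X$, and choose $t\in\Rr$ so that $L-t(K_X+\Delta)$ has degree zero on $R$. This difference is a real combination of Cartier divisors of degree zero on $R$. So $L\sim_{\Rr,T}t(K_X+\Delta)$ by Theorem \ref{thm: lc mmp}(1), and hence
$$L^+\sim_{\Rr,T}t(K_{X^+}+\Delta^+).$$
Thus $L^+$ is $\Rr$-Cartier, and it is ample$/T$ if $R$ is $L$-negative. Taking $L=K_X+B+\Mm_X$ shows that $f^+$ is the required flip. Taking $L=\Mm_X$ shows that $\Mm_{X^+}$ is $\Rr$-Cartier. If $X$ is $\Qq$-factorial, we may take $L$ to be any divisor. Then $X^+$ is $\Qq$-factorial, and the two equivalences above give $\rho(X/U)=\rho(T/U)+1=\rho(X^+/U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mmp}]
The rays, contractions, and flips exist by Theorems \ref{thm: cone} and \ref{thm: flip}. By Theorem \ref{thm: perturb}, each step is a step of the MMP for a $\Qq$-factorial lc pair, so it preserves $\Qq$-factoriality. By the negativity lemma, it does not decrease the log discrepancies of the g-pair, which therefore stays glc.
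\end{proof}

\end{document}
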